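# The exact order of the Wasserstein distance in the central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and Samworth proved the central limit theorem in the Mallows (Wasserstein) distance $W_p$. Rio, Bobkov and Bonis later obtained the rate $n^{-1/2}$ under a moment of order $p+2$. We determine the order of $W_p$ for every i.i.d. sequence with finite variance, for all $p>1$ and in every dimension, up to an additive $O(n^{-1/2})$. For laws with an absolutely continuous component, the additive term is $O(n^{-1})$. In particular, $W_p=O(n^{-1/2})$ if and only if $P(|X|>x)=O(x^{-p-2}\log x)$. We also find exact asymptotic constants for heavy tails.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. in $\mathbb R^d$, with mean zero and covariance $I$. Put $S_n=n^{-1/2}\sum_{i\le n}X_i$, and let $G$ have the standard Gaussian law $\gamma$. Fix $p>1$. The distance $W_p\in[0,\infty]$ between two laws is the infimum of $\|U-V\|_p$ over their couplings $(U,V)$.

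### Previous results

Johnson and Samworth [JS] proved that $W_p(S_n,G)\to0$ when $d=1$, $p\ge2$ and $E|X|^p<\infty$. They conjectured that the true rate is $W_2^2=O(1/n)$. The best later results known to me are as follows.

* If $E|X|^{p+2}<\infty$, then $W_p=O(n^{-1/2})$. This is due to Rio [R1] for $d=1$ and $p\le2$, to Bobkov [Bk] for $d=1$, and to Bonis [Bn] for all $d$. Bobkov also obtains faster rates under Cramér's condition, matching moments and stronger integrability.
* A moment of order $s\in(\max(p,2),p+2)$ gives $W_p^p=O(n^{1-s/2})$; see [Bn] for $p\geq 2$. For $p=2$ and laws of finite entropy, [BCG] and Talagrand's inequality improve this to $o((n\log n)^{1-s/2})$.
* For $d=1$ and $E|X|^{p+2}<\infty$, the limit of $\sqrt n\,W_p$ was found by Rio [R2] for $p\le2$ and by Jirak [J] for $p\ge2$. Under the same moment, Jirak strengthens the cost $t^p$ to $t^p\log(e+t)$.
* Dedecker, Merlevède and Rio [DMR] treat subquadratic convex costs for $d=1$. For $p<2$ they obtain weak-$L^p$ bounds from a weak moment of order $p+2$.

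These results give sufficient conditions, and their sharpness is shown by examples. For the Kolmogorov distance and $W_1$ on the line there is a complete classical theory, due to Ibragimov, Osipov, Rozovskii, Hall and others (see [H]). It gives two-sided estimates for each individual law, and necessary and sufficient conditions for rates. We provide such a theory for $W_p$ with $p>1$, where a second, nonlinear term is needed.

### New results

Write $w(x)=\sqrt{1+|x|^2}$. Let $e_y(x)=e^{x\cdot y-|y|^2/2}$ be the density of $N(y,I)$ with respect to $\gamma$. For a finite measure $\lambda$, define
$$M(x)=\int e_y(x)\,\lambda(dy),\qquad \mathcal E(\lambda)^p=\int\Big(\frac{\log(1+M)}{w}\Big)^p(1+M)\,d\gamma .$$
With $\xi=X/\sqrt n$, put
$$\lambda_n=nP(\xi\in\cdot\,,\ |\xi|>1),\qquad \Delta_n=nE\min(|\xi|^2,|\xi|^4)+n\big|E\,\xi^{\otimes3}1_{|\xi|\le1}\big| .$$
The quantity $\Delta_n$ is the classical functional of [H]. Call $X$ *spread out* if some $S_k$ has a nonzero absolutely continuous component.

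**Theorem 1 (exact order).** Let $K\ge1$ satisfy $E|X|^21_{|X|>K}\le1/8$, and put $\rho_n=K/\sqrt n$. There are $c,C>0$, depending only on $p$ and $d$, such that for all $n\ge K^2$,
$$c\big(\Delta_n+\mathcal E(\lambda_n)\big)-\rho_n\ \le\ W_p(S_n,G)\ \le\ C\big(\Delta_n+\mathcal E(\lambda_n)+\rho_n\big).$$
If $X$ is spread out, the same holds for large $n$ with $\rho_n=1/n$, with constants that also depend on the law of $X$.

No moment beyond the second is assumed. The term $\rho_n$ cannot be dropped: consider random signs for the upper bound and Gaussian $X$ for the lower bound.

Set $s^*=2p+2$ if $X$ is spread out, $E|X|^3<\infty$ and $EX^{\otimes3}=0$. Set $s^*=p+2$ otherwise.

**Theorem 2 (criteria for rates).** Let $\max(p,2)<s\le s^*$ and $\beta\in\mathbb R$, with $\beta\ge0$ if $s=s^*$. Then
$$W_p^p(S_n,G)=O\big(n^{1-s/2}(\log n)^\beta\big)\iff P(|X|>x)=O\big(x^{-s}(\log x)^{\beta+(s-p)/2}\big).$$
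In particular, for every $X$,
$$W_p(S_n,G)=O(n^{-1/2})\iff P(|X|>x)=O(x^{-p-2}\log x).$$

So the moment of order $p+2$ is not necessary, and neither is the weak moment. The rate conjectured in [JS] holds exactly when $P(|X|>x)=O(x^{-4}\log x)$. Under a moment of order $s<p+2$, the bound $n^{1-s/2}$ improves by the factor $(\log n)^{-(s-p)/2}$, with no smoothness assumption.

**Theorem 3 (exact constants).**

(a) Suppose $P(|X|>x)$ is regularly varying of index $-s$, where $\max(p,2)<s<s^*$. With $R_n=\sqrt{(s-2)\log n}$,
$$W_p^p(S_n,G)\sim\frac{\Gamma(p+1)\Gamma(s-p)}{\Gamma(s)}\;nR_n^p\,P(|X|>\sqrt nR_n).$$

(b) Suppose $d=1$ and $x^{p+2}P(|X|>x)/\log x\to A\in[0,\infty)$. Let $h$ be the maximal lattice span of $X$, with $h=0$ for nonlattice $X$. Let $U$ be uniform on $[-\frac12,\frac12]$ and independent of $G$. Then
$$n^{p/2}W_p^p(S_n,G)\to E\Big|\frac{EX^3}6(G^2-1)+hU\Big|^p+\frac A{2p(p+1)} .$$

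For example, if $P(|X|>x)\sim Ax^{-s}$ with $2<s<4$, then
$$W_2^2(S_n,G)\sim\frac{2A}{(s-1)(s-2)}\big((s-2)\,n\log n\big)^{1-s/2}.$$
Part (b) with $A=0$ extends the limit of Rio and Jirak beyond finite moments of order $p+2$. When $A>0$, a new term appears.

To my knowledge all three theorems are new. We do not track the dependence of constants on $d$, and we do not treat the stable limits also studied in [JS].

The proof has two steps. Section 3 replaces all summands with $|X_i|\le\sqrt n$ by one Gaussian. Section 4 finds the order of the transport cost of the remaining rare jumps.

## 2. Preliminaries

Constants depend only on $p$ and $d$ unless stated otherwise. Put $q=p/(p-1)$. Norms of functions on $\mathbb R^d$ are taken with respect to $\gamma$, so $\|e_y\|_r=e^{(r-1)|y|^2/2}$. We use three standard facts.

* **(W1)** Convolving two laws with the same law does not increase $W_p$.
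* **(W2)** $W_p^p$ is jointly convex.
* **(W3)** $W_p(N(b,\Sigma),\gamma)\le|b|+C|\Sigma-I|$.

We also use the bounded case of [Bn, Theorem 1]. For $p<2$ it follows from the case $p=2$.

* **(B)** If $X$ is centred, has covariance $I$ and satisfies $|X|\le b$, then $W_p(S_n,G)\le Cb/\sqrt n$.

The first lemma is a weighted form of the negative Sobolev bounds of Peyre [P] and Ledoux [L].

**Lemma 4.** If $f_0,f_1\ge\frac12$ are probability densities with respect to $\gamma$, then
$$W_p(f_0\gamma,f_1\gamma)\le C\|(f_1-f_0)/w\|_p .$$

*Proof.* Let $v$ be bounded and Lipschitz. Gaussian integration by parts, applied to the field $x\,w^{q-2}|v|^q$, gives
$$\int|wv|^qd\gamma\le C\int|wv|^{q-1}(|v|+|\nabla v|)\,d\gamma .$$
Hence $\|wv\|_q\le C(\|v\|_q+\|\nabla v\|_q)$. By the Gaussian $L^q$ Poincaré inequality,
$$\Big\|w\Big(v-\int v\,d\gamma\Big)\Big\|_q\le C\|\nabla v\|_q.\tag{1}$$

For bounded Lipschitz $u$, let $u_t(x)=\inf_y\{u(y)+|x-y|^p/(pt^{p-1})\}$. This Hopf–Lax function is Lipschitz in $(t,x)$ and satisfies $\partial_tu_t=-|\nabla u_t|^q/q$ almost everywhere. Put $f_t=(1-t)f_0+tf_1$ and $N=\|(f_1-f_0)/w\|_p$. By (1) and the inequalities of Hölder and Young, for almost every $t$,
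$$\frac d{dt}\int u_tf_t\,d\gamma\le CN\|\nabla u_t\|_q-\frac1{2q}\|\nabla u_t\|_q^q\le CN^p .$$
Integrate over $[0,1]$. By Kantorovich duality, the supremum over $u$ of $\int u_1f_1\,d\gamma-\int uf_0\,d\gamma$ equals $W_p^p/p$. ∎

**Lemma 5.** Let $\eta$ be centred with $E|\eta|^2\le1/(4p)$, and let $\eta^\circ$ be centred Gaussian with the same covariance. Take both independent of $G$. Then
$$W_p(G+\eta,G+\eta^\circ)\le C\big(|E\eta^{\otimes3}|+E|\eta|^4e^{p|\eta|^2}\big).$$

*Proof.* The two laws have densities $Ee_\eta$ and $Ee_{\eta^\circ}$ with respect to $\gamma$. Both are at least $e^{-1/8}$ by Jensen's inequality. With $H_4$ the fourth Hermite polynomial,
$$\partial_t^4e_{ty}(x)=|y|^4H_4\big(x\cdot y/|y|-t|y|\big)\,e_{ty}(x).$$
By Cauchy–Schwarz, its $L^p(\gamma)$ norm is at most $C|y|^4e^{p|y|^2}$ for $0\le t\le1$.

Expand both densities to third order in $t$. The terms of order at most two agree, so
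$$\|Ee_\eta-Ee_{\eta^\circ}\|_p\le C\big(|E\eta^{\otimes3}|+E|\eta|^4e^{p|\eta|^2}+E|\eta^\circ|^4e^{p|\eta^\circ|^2}\big).$$
The variable $|\eta^\circ|$ is stochastically dominated by $\|\eta\|_2|G|$, so the last term is at most $CE|\eta|^4$. Apply Lemma 4. ∎

## 3. Replacing the small summands

For a law $\mu$, let $\mu^\circ$ be the Gaussian law with the same mean and covariance. If $Y\sim\mu$ and $\bar Y=Y-EY$, put
$$\omega_\mu(m)=W_p\big(\mu^{*m},(\mu^\circ)^{*m}\big),\qquad\tau(\mu)=|E\bar Y^{\otimes3}|,\qquad\kappa(\mu)=E|\bar Y|^4 .$$
We replace summands one at a time, following Lindeberg and, for $W_2$, Zhai [Z]. We first create a Gaussian component that smooths every replacement.

**Lemma 6.** Let $B,m\ge1$, and suppose $|\bar Y|\le B\sqrt m$ and $E|\bar Y|^2\le B$. Suppose also that $\mu\ge\theta\nu$, where $\theta\ge1/B$ and $\nu$ is a probability law with covariance at least $I/B$. Then, with $L\sim\mathrm{Bin}(m,\theta)$,
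$$\omega_\mu(m)\le\|\omega_\nu(L)\|_p+C_B\big(\tau(\mu)+\tau(\nu)+\kappa(\mu)/\sqrt m\big).$$

*Proof.* Translate so that $EY=0$. Then $\int|y|^2d\nu\le B^2$, $\operatorname{Cov}\mu\succeq I/B^2$ and $\kappa(\mu)\ge B^{-4}$. The claim is therefore trivial for bounded $m$, and we take $m$ large in terms of $B,p,d$.

Let $\tilde\mu=\mu-\theta\nu+\theta\nu^\circ$. Conditioning on the number of summands drawn from $\nu$, (W1) and (W2) give
$$W_p(\mu^{*m},\tilde\mu^{*m})\le\|\omega_\nu(L)\|_p .$$
The law $\tilde\mu$ has the same first two moments as $\mu$, and $\tau(\tilde\mu)\le\tau(\mu)+\tau(\nu)$.

For $0\le j<m$, let $\pi_j=\tilde\mu^{*j}*(\mu^\circ)^{*(m-1-j)}$. Each of its summands is, independently and with probability at least $1/B$, drawn from a Gaussian law with covariance at least $I/B^2$. Condition on these choices. By Hoeffding's inequality, outside an event of probability $e^{-c_Bm}$ the conditional law has a convolution factor $N(0,\sigma^2I)$, where $\sigma^2=m/(4B^3)$. Thus, with $\tilde Y\sim\tilde\mu$ and $Y^\circ\sim\mu^\circ$,
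$$W_p(\tilde\mu*\pi_j,\mu^\circ*\pi_j)\le\sigma W_p(G+\tilde Y/\sigma,\,G+Y^\circ/\sigma)+C_B\sqrt m\,e^{-c_Bm/p}.$$

The bounds on $|Y|$ and $\int|y|^2d\nu$ give $E|\tilde Y|^4e^{p|\tilde Y|^2/\sigma^2}\le C_B\kappa(\mu)$. By Lemma 5, the right side above is at most $C_B(\tau(\tilde\mu)/m+\kappa(\mu)/m^{3/2})$. Sum over $j$. ∎

We will need the following consequence, which is also covered by [Bk]:
$$\nu\text{ uniform on a cube}\quad\Longrightarrow\quad\omega_\nu(m)\le C_\nu/\sqrt m.\tag{2}$$
By coupling coordinates separately, it suffices to treat the uniform law $\mu$ on $[-1,1]$. Apply Lemma 6 with $\theta=1/8$ and the uniform law on $[-\frac18,\frac18]$ as component. This gives
$$\omega_\mu(m)\le\tfrac18\|\omega_\mu(L)\|_p+C/\sqrt m .$$
Put $A_m=\max_{k\le m}\sqrt k\,\omega_\mu(k)$. Since $P(L<m/16)\le e^{-cm}$, we have $\|\omega_\mu(L)\|_p\le5A_m/\sqrt m$ for large $m$. Hence $\sqrt m\,\omega_\mu(m)\le\frac58A_m+C$, so $A_m$ is bounded. This proves (2).

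Now let $\xi_i=X_i/\sqrt n$ and $J_n=\sum_{i\le n}\xi_i1_{|\xi_i|>1}$, and take $G$ independent of $J_n$. Put $\varepsilon_n=\lambda_n(\mathbb R^d)$. For $n\geq K^2$ we have $\varepsilon_n\le\min(\Delta_n,1/8)$.

**Proposition 7.** In both settings of Theorem 1,
$$W_p(S_n,G+J_n)\le C(\Delta_n+\rho_n).$$
This holds for every $p>1$, whether or not $E|X|^p$ is finite.

*Proof.* Let $Y\sim\mu$ be $X$ conditioned on $|X|\le\sqrt n$. Put $\delta=E|X|^21_{|X|>\sqrt n}\le\min(\Delta_n,1/8)$. Since $EX=0$ and $P(|X|>\sqrt n)\le\delta/n$,
$$|EY|\le\frac{2\delta}{\sqrt n},\quad|\operatorname{Cov}Y-I|\le C\delta,\quad\tau(\mu)\le C\sqrt n\,\Delta_n,\quad\kappa(\mu)\le Cn\Delta_n.\tag{3}$$
We first show that
$$\omega_\mu(m)\le C\sqrt n\,(\Delta_n+\rho_n)\qquad(n/2\le m\le n).\tag{4}$$

*General case.* Let $\nu$ be the law of $X$ given $|X|\le K$. Then $\mu\ge\frac78\nu$, the mean of $\nu$ has norm at most $1/7$, and $\frac12I\preceq\operatorname{Cov}\nu\preceq2I$. Thus $\tau(\nu)\le CK$. After standardising $\nu$, (B) gives $\omega_\nu(k)\le CK$ for all $k$. Now Lemma 6 with $B=3d$, together with (3), gives (4).

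*Spread-out case.* For suitable fixed $k$ and $K'$, the measure $\alpha=P(X\in\cdot\,,|X|\le K')$ has a power $\alpha^{*k}$ that dominates a nonzero bounded density $f$. The function $f*f$ is continuous. So for large $n$ we have $\mu^{*2k}\ge\alpha^{*2k}\ge\theta\nu$, with $\theta>0$ fixed and $\nu$ uniform on a fixed cube.

Apply Lemma 6 to $\mu^{*2k}$ with $m'=\lfloor m/(2k)\rfloor$ summands. Here $\tau(\nu)=0$, and $\|\omega_\nu(L)\|_p\le C/\sqrt n$ by (2) and Hoeffding's inequality. Also $\tau(\mu^{*2k})=2k\tau(\mu)$ and $\kappa(\mu^{*2k})\le(2k)^4\kappa(\mu)$. This gives the bound (4) for $\omega_\mu(2km')$.

Fewer than $2k$ summands remain. Since $(\mu^\circ)^{*2km'}$ has a factor $N(0,cnI)$, Lemma 5 replaces each of them at cost $C(\tau(\mu)/n+\kappa(\mu)/n^{3/2})$. This proves (4).

*Conclusion.* Let $T_m=n^{-1/2}(Y_1+\dots+Y_m)$, where the $Y_i$ are independent copies of $Y$. By (3), (4) and (W3),
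$$W_p(T_m,G)\le C(\Delta_n+\rho_n+1-m/n)$$
for $n/2\le m\le n$. The same holds for $m<n/2$, because $\|T_m\|_p\le C$ by Rosenthal's inequality.

Let $N$ count the indices with $|\xi_i|>1$. Given these indices and the corresponding values, $S_n$ has the law of $J_n+T_{n-N}$. Hence (W2) gives
$$W_p(S_n,G+J_n)\le C(\Delta_n+\rho_n+\|N\|_p/n).$$
Finally, $N$ is binomial with mean at most $1/8$, so $\|N\|_p\le C$. ∎

## 4. A Gaussian with rare jumps

**Proposition 8.** Let $\lambda$ have mass $\varepsilon\le1/8$. Let $J$ be independent of $G$, with law $((1-\varepsilon/n)\delta_0+\lambda/n)^{*n}$. Put $W=W_p(G+J,G)$ and $\mathcal E=\mathcal E(\lambda)$. Then
$$W\le C(\mathcal E+\varepsilon)\qquad\text{and}\qquad\mathcal E\le C(W+\varepsilon).$$

### Proof of the first inequality

Put $\pi=(1-\varepsilon)\delta_0+\lambda$. The law of $J$ equals $((1-\frac1n)\delta_0+\frac1n\pi)^{*n}$, which is a mixture of the laws $\pi^{*k}$ with $k\sim\mathrm{Bin}(n,1/n)$. By (W1) and the triangle inequality,
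$$W_p(\gamma*\pi^{*k},\gamma)\le k\,W_p(\gamma*\pi,\gamma).$$
By (W2), it therefore suffices to bound the distance from $\gamma*\pi=(1-\varepsilon+M)\gamma$ to $\gamma$.

For $k\ge1$, let $A_k=\{e^k<M\le e^{k+1}\}$. We move the mass $M1_{A_k}\gamma$ as follows.

* From a point $x$ with $|x|^2\le8k$, redistribute it according to $\gamma$. Since $w^2\le9k$, the cost per unit mass is at most $Cw^p\le C(k/w)^p$.
* From a point $x$ with $|x|^2>8k$, send it to $T_kx=x\sqrt{1-4k/|x|^2}$. The cost per unit mass is at most $(4k/|x|)^p\le C(k/w)^p$.

Since $k\le\log(1+M)$ on $A_k$, the total cost is at most $C\mathcal E^p$.

On $\{|x|^2>8k\}$ the map $T_k$ is injective, and $|T_kx|^2=|x|^2-4k\ge|x|^2/2$. Its Jacobian is $(|T_kx|/|x|)^{d-2}\ge2^{-d/2}$. So the mass moved by $T_k$ arrives with $\gamma$-density at most $2^{d/2}e^{k+1}e^{-2k}$.

Let $F$ be the sum of these densities over $k$. Then $F\le C$. Since $w(T_kx)\ge w(x)/2$,
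$$\|F/w\|_p^p\le C\int Fw^{-p}\,d\gamma\le C\int_{M>e}Mw^{-p}\,d\gamma\le C\mathcal E^p .$$

After these moves the density is
$$f=1-\varepsilon+b+M1_{M\le e}+F,$$
where $b\in[0,\varepsilon]$ is the redistributed mass. We have $f\ge\frac12$ and $M1_{M\le e}\le C\log(1+M)$. Hence $\|(f-1)/w\|_p\le C(\varepsilon+\mathcal E)$, and Lemma 4 finishes the proof. ∎

### Proof of the second inequality

Assume $\varepsilon>0$ and $W<\infty$. Let $\mu$ be the law of $G+J$, and put
$$H=M+\varepsilon,\qquad g=\log(1+H),\qquad\ell=g/w,\qquad\mathcal I=\int\ell^p\,d\mu .$$
Keeping only the events of no jump and of exactly one jump gives $\mu\ge(1-\varepsilon)(1+M)\gamma$. Consequently
$$\chi:=\mu-(1-2\varepsilon)\gamma\ge\tfrac12H\gamma,\qquad\mu\ge\tfrac12e^g\gamma.\tag{5}$$
In particular $\mathcal E^p\le2\mathcal I$. Since $M\le\varepsilon e^{|x|^2/2}$, we have $\ell\le w/2$, and so $\mathcal I<\infty$.

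If $|y|>4|x|$, then $|y|e_y(x)\le|y|e^{-|y|^2/4}\le1$. Therefore
$$|\nabla H|\le4|x|M+\varepsilon\le4wH,\qquad|\nabla g|\le4w.\tag{6}$$
Let $(U,Z)$ be an optimal coupling of $\mu$ and $\gamma$, and put $D=|U-Z|$. Fix $A\ge1$ with $2\cdot4^pe^{-A/2}\le\frac12$.

*The region $g>A$.* Suppose $D\le\ell(U)/16$. Then $w\le2w(U)$ on the segment from $U$ to $Z$. By (6), $g(Z)\ge g(U)/2$, and hence $\ell(Z)\ge\ell(U)/4$. Using (5) in the last step, we obtain
$$\int_{g>A}\ell^pd\mu\le16^pW^p+4^p\int_{g>A/2}\ell^pd\gamma\le16^pW^p+\tfrac12\mathcal I.\tag{7}$$

*The region $g\le A$.* Let $u=\min(H,1)^{p-1}w^{-p}$. Then $wu\le(2\ell)^{p-1}$, and (6) gives $|\nabla\log u|\le5pw$ almost everywhere. We claim that
$$u(U)-u(Z)\le10p\,w(U)u(U)D .$$
This is trivial if $w(U)D\ge1$. Otherwise $w\le2w(U)$ on the segment, so $u(Z)\ge u(U)e^{-10pw(U)D}$, and the claim follows.

Hölder's inequality now gives $\int u\,d(\mu-\gamma)\le CW\mathcal I^{1/q}$. Also $\int u\,d\gamma\le2\int u\,d\mu\le C\mathcal I^{1/q}$. Hence
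$$\int u\,d\chi\le C(W+\varepsilon)\mathcal I^{1/q}.$$
On $\{g\le A\}$ we have $g\le A\min(H,1)$, and thus $\ell^p\le A^p\min(H,1)\,u$. Since $\mu\le\gamma+\chi$ and $H\gamma\le2\chi$,
$$\int_{g\le A}\ell^pd\mu\le3A^p\int u\,d\chi\le C(W+\varepsilon)\mathcal I^{1/q}.\tag{8}$$

Adding (7) and (8) gives $\mathcal I\le CW^p+C(W+\varepsilon)\mathcal I^{1/q}$. Therefore $\mathcal I^{1/p}\le C(W+\varepsilon)$. ∎

## 5. Proof of Theorem 1

The last ingredient is classical on the line (see [H]).

**Lemma 9.** $\Delta_n\le C\big(W_1(S_n,G)+1/n\big)$.

*Proof.* Put $b=W_1(S_n,G)+1/n$. For $|t|\le1$, let
$$\varphi=Ee^{it\cdot\xi},\qquad\psi=n(\varphi-1)+|t|^2/2 .$$
Then $|\varphi-1|\le1/(2n)$ and $|\psi|\le1$. Moreover,
$$|\varphi^n-e^{n(\varphi-1)}|\le n|\varphi-1|^2/2\le1/n,\qquad|\varphi^n-e^{-|t|^2/2}|\le W_1(S_n,G).$$
Since $|e^\psi-1|\ge|\psi|/4$, it follows that $|\psi|\le Cb$.

We have $\operatorname{Re}\psi=nE[\cos(t\cdot\xi)-1+(t\cdot\xi)^2/2]$, and $\cos v-1+v^2/2\ge c\min(v^2,v^4)$. Summing over the coordinate vectors $t$ gives $nE\min(|\xi|^2,|\xi|^4)\le Cb$.

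Next, $\operatorname{Im}\psi=nE[\sin(t\cdot\xi)-t\cdot\xi]$. Use $|\sin v-v+v^3/6|\le v^4$ on $\{|\xi|\le1\}$, and $|\sin v-v|\le v^2$ elsewhere. This gives $n|E(t\cdot\xi)^31_{|\xi|\le1}|\le Cb$ for all $|t|\le1$. Polarisation bounds the tensor norm. ∎

Write $W_n=W_p(S_n,G)$ and $V_n=W_p(G+J_n,G)$. Proposition 7 and Lemma 9 give
$$W_n\le V_n+C(\Delta_n+\rho_n),\qquad V_n\le W_n+C(\Delta_n+\rho_n)\le C(W_n+\rho_n).\tag{9}$$
Apply Proposition 8 to $\lambda_n$, recalling that $\varepsilon_n\le\Delta_n$. Its first inequality, with (9), gives the upper bound in Theorem 1. Its second inequality, with (9) and Lemma 9, gives $\Delta_n+\mathcal E(\lambda_n)\le C(W_n+\rho_n)$. This is the lower bound. ∎

## 6. Proofs of Theorems 2 and 3

For $R\ge1$, put $\Lambda_n(R)=nE(|\xi|-R)_+^p$.

**Lemma 10.** For $n\ge K^2$, $R\ge1$ and $1<r\le p$,
$$V_n\ge(1-\varepsilon_n)\Lambda_n(R)^{1/p}-C\big(R^de^{-R^2/2}\big)^{1/p},$$
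$$V_n\le(1+C\varepsilon_n)\Lambda_n(R)^{1/p}+C_r\big(\varepsilon_ne^{(r-1)R^2/2}\big)^{r/p}.$$

*Proof.* The function $\phi(x)=(|x|-R)_+$ is convex and 1-Lipschitz, so $V_n\ge\|\phi(G+J_n)\|_p-\|\phi(G)\|_p$. Jensen's inequality and the event of exactly one jump give
$$E\phi(G+J_n)^p\ge E\phi(J_n)^p\ge(1-\varepsilon_n)\Lambda_n(R).$$
Polar coordinates give $E\phi(G)^p\le CR^de^{-R^2/2}$. This proves the lower bound.

For the upper bound, project each jump radially onto the ball of radius $R$. Let $J'$ be the resulting sum and $\lambda'$ the image of $\lambda_n$. With $N$ the number of jumps,
$$|J_n-J'|^p\le N^{p-1}\sum_i(|\xi_i|-R)_+^p .$$
So, with $N'\sim\mathrm{Bin}(n-1,\varepsilon_n/n)$,
$$E|J_n-J'|^p\le\Lambda_n(R)\,E(1+N')^{p-1}\le(1+C\varepsilon_n)\Lambda_n(R).$$
For all $t\ge0$ we have $(1+t)\log^p(1+t)\le C_rt^r$. Minkowski's inequality then gives
$$\mathcal E(\lambda')^p\le C_r\Big(\int\|e_y\|_r\,\lambda'(dy)\Big)^r\le C_r\big(\varepsilon_ne^{(r-1)R^2/2}\big)^r.$$
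Apply Proposition 8 to $J'$, and note that $\varepsilon_n\le\varepsilon_n^{r/p}$. ∎

### Consequences for polynomial tails

From now on, constants may depend on the law of $X$ and on the fixed parameters. Use $\rho_n=1/n$ if $s^*=2p+2$, and $\rho_n=K/\sqrt n$ otherwise. In both cases $\rho_n^p=O(n^{1-s^*/2})$.

Fix $\max(p,2)<s\le s^*$, and put $a=s/2-1$, so that $R_n^2=2a\log n$. Below, $\eta$ denotes a positive number that may change from line to line.

For $t>1$, Lemma 10 gives, with no tail assumption,
$$V_n\ge(1-o(1))\Lambda_n(tR_n)^{1/p}-O(n^{-a/p-\eta}).\tag{10}$$

Now suppose that
$$P(|X|>x)\le x^{-s+o(1)}.\tag{11}$$
Then $\varepsilon_n\le n^{-a+o(1)}$. Given $0<t<1$, choose $r\in(1,p]$ with $rt^2<1$. Since
$$r\big(1-(r-1)t^2\big)=1+(r-1)(1-rt^2)>1,$$
Lemma 10 gives
$$V_n\le(1+o(1))\Lambda_n(tR_n)^{1/p}+O(n^{-a/p-\eta}).\tag{12}$$

For $2\le v\le2+(s^*-2)/p$ we have $\Delta_n\le2n^{1-v/2}E|X|^v$. When $v>3$, this uses $EX^{\otimes3}=0$. Under (11) all moments of order less than $s$ are finite, and $2+(s-2)/p<s$. Hence (9) yields
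$$|W_n-V_n|=\begin{cases}O(n^{-a/p-\eta}),&s<s^*,\\ O(n^{-a/p}),&s=s^*.\end{cases}\tag{13}$$

Finally, with $x=R\sqrt n$,
$$\Lambda_n(R)=nR^p\int_1^\infty p(z-1)^{p-1}P(|X|>xz)\,dz .$$
Suppose $P(|X|>x)\le(1+o(1))F(x)$, where $F$ is regularly varying of index $-s$. Potter's bounds and dominated convergence give, for each $t>0$,
$$\Lambda_n(tR_n)\le(1+o(1))\,c_{p,s}\,t^{p-s}\,nR_n^pF(\sqrt nR_n),\tag{14}$$
where
$$c_{p,s}=\int_1^\infty p(z-1)^{p-1}z^{-s}dz=\frac{\Gamma(p+1)\Gamma(s-p)}{\Gamma(s)} .$$
If $P(|X|>x)\sim F(x)$, then (14) is an asymptotic equality.

### Proof of Theorem 2

For sufficiency, take $F(x)=Cx^{-s}(\log x)^{\beta+(s-p)/2}$. Then $nR_n^pF(\sqrt nR_n)=O(n^{-a}(\log n)^\beta)$, and (12)–(14) give the rate.

For necessity, (9) and (10) give $\Lambda_n(2R_n)=O(n^{-a}(\log n)^\beta)$. Put $x_n=3\sqrt nR_n$. Since $\Lambda_n(2R_n)\ge nR_n^pP(|X|>x_n)$,
$$P(|X|>x_n)=O\big(n^{-s/2}(\log n)^{\beta-p/2}\big)=O\big(x_n^{-s}(\log x_n)^{\beta+(s-p)/2}\big).$$
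As $x_{n+1}/x_n\to1$, monotonicity extends this bound to all large $x$. ∎

### Proof of Theorem 3

**(a)** Combine (10), (12) and (14), and let $t\to1$ from each side. This gives
$$V_n^p\sim c_{p,s}\,nR_n^pP(|X|>\sqrt nR_n)=n^{-a+o(1)} .$$
By (13), $W_n\sim V_n$.

**(b)** Take $s=p+2$, so that $c_{p,s}=1/(p+1)$ and $R_n^2=p\log n$. The same computation gives
$$n^{p/2}V_n^p\to\frac A{2p(p+1)}.\tag{15}$$
When $A=0$, use (12) and (14) with $F$ an arbitrarily small multiple of $x^{-p-2}\log x$.

Let $Q_n,\tilde Q_n,Q$ be the quantile functions of $S_n$, $G+J_n$ and $G$, viewed as random variables on $(0,1)$. The quantile coupling is optimal for every convex cost. Put
$$a_n=\sqrt n(Q_n-\tilde Q_n),\qquad b_n=\sqrt n(\tilde Q_n-Q).$$
Then $\sqrt n\,W_n=\|a_n+b_n\|_p$ and $\sqrt n\,V_n=\|b_n\|_p$.

Since $E|X|^3<\infty$, we have $\Delta_n=O(n^{-1/2})$. Proposition 7, applied with exponent $2p$, shows that $a_n$ is bounded in $L^{2p}$. The distribution functions of $G+J_n$ and $G$ differ by at most $\varepsilon_n=o(n^{-1/2})$, so $b_n\to0$ pointwise.

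We next find the limit law of $a_n+b_n$, following [R2]. Let $S_n^\#=S_n+hU/\sqrt n$, with $U$ independent of $S_n$, and let $Q_n^\#$ be its quantile function. Esseen's expansion [F, XVI.4, Theorems 1 and 2] states that, uniformly in $x$,
$$P(S_n^\#\le x)=\Phi(x)+\frac{EX^3}{6\sqrt n}(1-x^2)\Phi'(x)+o(n^{-1/2}),$$
where $\Phi$ is the standard normal distribution function. Inverting it gives $\sqrt n(Q_n^\#-Q)\to\frac{EX^3}6(Q^2-1)$ pointwise.

Almost surely, $S_n$ is a nondecreasing function of $S_n^\#$. Hence $(Q_n^\#,\sqrt n(Q_n-Q_n^\#))$ has the law of $(S_n^\#,-hU)$, which converges to the law of $(G,hU)$. Therefore $a_n+b_n$ converges in law to
$$\zeta=\frac{EX^3}6(G^2-1)+hU .$$
So does $a_n$, and its $L^{2p}$ bound gives $\|a_n\|_p^p\to E|\zeta|^p$.

Finally,
$$\big||a_n+b_n|^p-|a_n|^p-|b_n|^p\big|\le C\big(|a_n|^{p-1}|b_n|+|a_n||b_n|^{p-1}\big).$$
The right side tends to zero in measure. By Hölder's inequality it is bounded in some $L^{1+\eta}$, so its integral tends to zero. Together with (15), this proves (b). ∎
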